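\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The optimal tensor power for unions of completely Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
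Pisier proved that a bounded orthonormal system in a tracial von Neumann algebra which is the union of two completely Sidon sequences is completely $\otimes_{\max}^k$-Sidon for $k=4$, and expressed the hope that $k=2$ would do. We show that the optimal value is $k=3$. The optimal value is also $3$ in the commutative theory, both for unions of Sidon sequences and for randomly Sidon systems. The commutative counterexample for $k=2$ is elementary. The non-commutative one uses the negative solution of Connes's embedding problem, and we show that any such counterexample implies that negative solution.
\end{abstract}

MSC Classif. 43A46, 46L06, 46L07, 42C05

\medskip

By Drury's theorem, the union of two Sidon sets of characters is a Sidon set. For a general uniformly bounded orthonormal system $(\psi_n)$, the work of Bourgain and Lewko \cite{BL} suggests looking instead at the tensor powers $\psi_n^{\otimes k}=\psi_n\otimes\cdots\otimes\psi_n$. The system is called $\otimes^k$-Sidon if these are equivalent, in the sup norm, to the basis of $\ell_1$. Pisier \cite{P2} proved that a randomly Sidon system, and in particular a union of two Sidon sequences, is $\otimes^4$-Sidon. In \cite{P3} he showed that such a union need not be Sidon, and left open the cases $k=2$ and $k=3$. In \cite{P4} he carried the union theorem over to $C^*$-algebras, in the following setting.

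Let $I$ be a countable set and let $(U_n)_{n\in I}$ be the unitary generators of the full $C^*$-algebra of the free group $\F_I$. For a finitely supported family $a=(a_n)$ in $M_d$ we write
$$\tn a=\Big\|\sum a_n\otimes U_n\Big\|.$$
For scalars, $\tn a=\sum|a_n|$.

\begin{dfn}[\cite{P4}]
A bounded family $(\psi_n)_{n\in I}$ in a $C^*$-algebra $A$ is \emph{completely Sidon} with constant $C$ if $\tn a\le C\|\sum a_n\otimes\psi_n\|$ for all $d$ and all such $a$. It is \emph{completely $\otimes^k_{\max}$-Sidon} in $A$ if $(\psi_n^{\otimes k})$ is completely Sidon in the $k$-th maximal tensor power of $A$.
\end{dfn}

By a \emph{tracial algebra} we mean a von Neumann algebra with a faithful normal tracial state, usually denoted by $\tau$. The main theorem of \cite{P4} says that a union of two completely Sidon sets is completely $\otimes^4_{\max}$-Sidon, under the orthogonality assumption recalled in the next statement. The value hoped for there is $k=2$. As far as we know, $4$ has remained the best value in both settings. We show that in both the right value is $3$.

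\begin{thm}\label{tA}
Let $\Lambda_1,\dots,\Lambda_r$ be completely Sidon sets in the unit ball of a $C^*$-algebra $A$, with constants $C_1,\dots,C_r$. Let $\pi:A\to\cl N$ be a $*$-homomorphism into a tracial algebra. Assume that the sets $\pi(\Lambda_j)$ are mutually orthogonal in $L_2(\tau)$, and that $\|\pi(\psi)\|_2\ge\delta>0$ for all $\psi\in\bigcup\Lambda_j$. Then $\bigcup\Lambda_j$ is completely $\otimes^3_{\max}$-Sidon in $A$, with constant $3(C_1+\dots+C_r)^3/\delta^3$.
\end{thm}

\begin{thm}\label{tB}
There are a tracial algebra $\cl M$ with separable predual and an orthonormal sequence of unitaries in $\cl M$ which is the union of two completely Sidon sequences with constant $1$, but is not completely $\otimes^2_{\max}$-Sidon in $\cl M$. The Sidon inequality in $\cl M\otimes_{\max}\cl M$ fails already for scalar coefficients.
\end{thm}

\begin{thm}\label{tC}
{\rm(i)} Every uniformly bounded orthonormal system on a probability space that is randomly Sidon is $\otimes^3$-Sidon.

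{\rm(ii)} There is a real valued orthonormal system, bounded by $9$, which is the union of two Sidon sequences but is not $\otimes^2$-Sidon.
\end{thm}

Theorem \ref{tB} relies on the existence of a II$_1$ factor that is not Connes embeddable, due to Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}. Our last result shows that this cannot be avoided. A family is completely Sidon exactly when it can be sent, by decomposable maps of bounded norm, to any family of contractions in an \emph{embeddable} tracial algebra. Call it \emph{tracially Sidon} if this holds for all tracial algebras (Definition \ref{dint}).

\begin{thm}\label{tD}
Let $(\psi_n)$ be the union of two tracially Sidon families in $A$. Let $\pi:A\to\cl N$ be a $*$-homomorphism into a tracial algebra such that the $\pi(\psi_n)$ are pairwise orthogonal and $\inf\|\pi(\psi_n)\|_2>0$. Then $(\psi_n\otimes\psi_n)$ is tracially Sidon in $A\otimes_{\max}A$. In particular $(\psi_n)$ is completely $\otimes^2_{\max}$-Sidon.
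\end{thm}

Thus for orthonormal systems the validity of $k=2$ is equivalent to a positive answer to Connes's problem.

A word about the proofs. In \cite{P4} the number of factors is doubled twice, first to produce a biorthogonal system and then to pass from biorthogonality to the Sidon property. In \S\ref{s2} we use the same tools, namely Haagerup's free Riesz products and Fell's absorption principle, but we do without the biorthogonal system. Two factors are sent to the free group factor, and a single further factor detects the orthogonality. In \S\ref{s3} we turn non-embeddability into a spectral gap, and amplify the gap to get unitaries that are almost uncorrelated with all those of an injective algebra. The example in \S\ref{s4} is built from a non-linear map which almost preserves inner products, is bounded for the sup norm, fixes one orthonormal basis and changes the sign of another. In \S\ref{s5} the two Sidon sets are separated by means of an amalgamated free product. The origins of the various ingredients are indicated where they are used.

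\section{Interpolation by decomposable maps}\label{s1}

We recall (see \cite[p.~155]{P1}) that
\begin{equation}\label{e1}
\tn a=\sup\Big\|\sum a_n\otimes u_n\Big\|,
\end{equation}
where the supremum may be taken either over all families of contractions on a Hilbert space, or over all families of unitary matrices of a common size.

We use Haagerup's norm $\|\ \|_{dec}$ on decomposable maps, i.e.\ on linear combinations of completely positive (c.p.) maps; see \cite{H3} and \cite[\S 1]{P4}. It is submultiplicative and dominates the cb-norm. It equals the cb-norm when the range is injective, and the usual norm when the map is c.p. The map $x\mapsto axb$ has dec-norm at most $\|a\|\|b\|$. Moreover
\begin{equation}\label{e2}
\|\phi_1\otimes\phi_2\|_{dec}\le\|\phi_1\|_{dec}\|\phi_2\|_{dec},
\end{equation}
both between maximal and between minimal tensor products.

A $C^*$-algebra $W\subset B(H)$ has the WEP if the inclusion $W\subset W^{**}$ extends to a c.p. contraction $B(H)\to W^{**}$. Quotients of such algebras are called QWEP. The first two facts below are due to Kirchberg \cite{Ki}; see also \cite{Oz}. The third follows from the first and \cite{JNVWY}; see \cite{ALT} for another proof.
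\begin{itemize}
\item[(Q1)] A tracial algebra with separable predual is QWEP if and only if it is embeddable, i.e.\ it embeds in an ultrapower of the hyperfinite II$_1$ factor. Injective von Neumann algebras and the von Neumann algebras of free groups are QWEP.
\item[(Q2)] The QWEP passes to $\ell_\infty$-direct sums, to biduals, to quotients, and to subalgebras that are ranges of unital c.p. projections. The commutant of a QWEP von Neumann algebra is QWEP.
\item[(Q3)] There is a II$_1$ factor with separable predual that is not QWEP.
\end{itemize}

\begin{dfn}\label{dint}
A bounded family $(\psi_n)$ in $A$ \emph{interpolates} in a von Neumann algebra $N$ with constant $C$ if, for all contractions $x_n\in N$, there is $\phi:A\to N$ with $\|\phi\|_{dec}\le C$ and $\phi(\psi_n)=x_n$ for all $n$. It is \emph{tracially Sidon} with constant $C$ if this holds for every tracial algebra $N$.
\end{dfn}

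The next lemma is the extension argument used in \cite{P4} for the free group factor.

\begin{lem}\label{lext}
A bounded family is completely Sidon with constant $C$ if and only if it interpolates with constant $C$ in every QWEP von Neumann algebra.
\end{lem}

\begin{proof}
For the ``if'' part take $N=M_k$ and use \eqref{e1}. Conversely, let $N$ be a quotient of an algebra $W\subset B(H)$ with the WEP, and lift the $x_n$ to contractions $\tilde x_n\in W$. By \eqref{e1} the map $\psi_n\mapsto\tilde x_n$ has cb-norm at most $C$. So it extends to a map $A\to B(H)$ with dec-norm at most $C$. Compose this with $B(H)\to W^{**}$ and with the normal extension $W^{**}\to N$ of the quotient map.
\end{proof}

\begin{lem}\label{ldil}
Let $(b_n)_{n\in I}$ be contractions in a tracial algebra $\cl N$. In $\cl N_1=\cl N\vt L_\infty(\{\pm1\}^I)$ there are unitaries $v_n$ such that
$$\tau(v_n^*x)=\tau(b_n^*x)\quad(x\in\cl N),\qquad \tau(v_n^*v_m)=\tau(b_n^*b_m)\quad(n\ne m).$$
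\end{lem}

\begin{proof}
Since $\cl N$ is finite, $b_n=c_n|b_n|$ with $c_n$ unitary. Let $r_n$ be the independent coordinate signs and put $v_n=c_n\big(|b_n|+ir_n(1-|b_n|^2)^{1/2}\big)$. The mean of $v_n$ over $r_n$ is $b_n$, which gives both identities.
\end{proof}

\section{The free group. Three factors suffice}\label{s2}

Let $\Gamma$ be a discrete group with left regular representation $\lambda$, and let $M=\lambda(\Gamma)''$. For $x\in M$ we write $\hat x(t)=\tau(x\lambda(t)^*)$. The following is a trilinear version of the diagonal map $M\otimes_{\max}M\to C^*(\Gamma)$ of \cite[Th.~8.2]{P1} and \cite{P5}.

\begin{lem}\label{lfell}
Let $t\mapsto v_t$ be a homomorphism from $\Gamma$ to the unitary group of a tracial algebra $\cl N_1$, and let $t\mapsto u_t$ be a unitary representation on $H$. There is a unital c.p. map $\Phi:(M\vt\cl N_1)\otimes_{\max}M\to B(H)$ such that
\begin{equation}\label{e3}
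\Phi((x\otimes b)\otimes y)=\sum_{t\in\Gamma}\hat x(t)\,\hat y(t)\,\tau(bv_t^*)\,u_t .
\end{equation}
\end{lem}

\begin{proof}
Let $Q=M\vt\cl N_1$ act on $L_2(Q)\otimes H$ by left multiplication. The formula
$$\sigma(t)(\xi\otimes h)=\xi\,(\lambda(t)\otimes v_t)^*\otimes u_th$$
defines a unitary representation commuting with $Q$. It is the tensor product of the right regular representation with another one. By Fell's principle it extends to a normal representation $\sigma$ of $M$, which still commutes with $Q$. Let $Vh=1\otimes h$ and $\Phi(q\otimes y)=V^*q\,\sigma(y)V$. This map is unital and c.p., and \eqref{e3} holds for $y=\lambda(t)$. Since $V^*\sigma(\cdot)V=\tau(\cdot)1$, we have $\|\sigma(y)V\|=\|y\|_2$. Hence both sides of \eqref{e3} are continuous in $y$ for the $L_2$-norm, and \eqref{e3} follows.
\end{proof}

Now let $\Gamma=\F_I$, with generators $(g_n)_{n\in I}$.

\begin{thm}\label{tkey}
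Let $(\psi_n)_{n\in I}$ be contractions in $A$, let $\pi:A\to\cl N$ be a $*$-homomorphism into a tracial algebra, and assume that $b_n=\pi(\psi_n)$ satisfies $\|b_n\|_2\ge\delta>0$. Let $w:A\to M$ satisfy $\|w\|_{dec}\le C$, and let $w_n(t)$ be the Fourier coefficients of $w(\psi_n)$. Assume that
\begin{equation}\label{e4}
w_n(g_n)=1\quad\text{for all }n,\qquad w_n(g_m)\,\tau(b_nb_m^*)=0\quad\text{for all }m\ne n.
\end{equation}
Then $(\psi_n^{\otimes3})$ is completely Sidon in $(A\otimes_{\min}A)\otimes_{\max}A$ with constant $3(C/\delta)^3$.
\end{thm}

\begin{proof}
Note that $\delta\le1\le C$, and put $\rho=\delta/(\sqrt2\,C)$. Let $|t|$ be the word length, and let $\deg:\Gamma\to\Z$ be the homomorphism with $\deg g_n=1$. Define
$$\mu(t)=\rho^{|t|-1}\,1_{\{\deg t=1\}}.$$
Then $\mu(g_m)=1$. Any other element of degree $1$ has length at least $3$, so $0\le\mu\le\rho^2$ outside the set of generators. The function $\rho^{|t|}$ is positive definite \cite{H2}, and $1_{\{\deg t=1\}}$ is a coefficient of $\lambda_{\Z}\circ\deg$. Therefore $\rho\mu(t)=\ip{\nu_t\xi}{\eta}$ for a unitary representation $\nu$ and unit vectors $\xi,\eta$.

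Let $(v_n)$ be given by Lemma \ref{ldil}, and let $(u_n)$ be unitaries in $M_k$. Extend $g_n\mapsto v_n$ and $g_n\mapsto u_n$ to homomorphisms on $\Gamma$. Apply Lemma \ref{lfell} to $u\otimes\nu$, take the coefficient given by $\xi,\eta$, divide by $\rho$, and compose with $(w\otimes\pi)\otimes w$. By \eqref{e2} we obtain a map
$$\Theta:(A\otimes_{\min}A)\otimes_{\max}A\to M_k,\qquad\|\Theta\|_{cb}\le C^2/\rho,$$
such that
$$\Theta(\psi_n^{\otimes3})=\sum_{t\in\Gamma}\mu(t)\,w_n(t)^2\,\tau(b_nv_t^*)\,u_t .$$
Since $\tau(b_nv_m^*)=\tau(b_nb_m^*)$, \eqref{e4} shows that the generators contribute exactly $\kappa_nu_n$ to this sum, where $\kappa_n=\|b_n\|_2^2\ge\delta^2$. The other terms add up to a matrix of norm at most $\rho^2\sum_t|w_n(t)|^2\le\rho^2C^2=\delta^2/2$. By \eqref{e1},
$$\Big\|\sum\kappa_na_n\otimes u_n\Big\|\le\frac{C^2}{\rho}\Big\|\sum a_n\otimes\psi_n^{\otimes3}\Big\|+\frac{\delta^2}{2}\tn a .$$
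The supremum of the left hand side over all $(u_n)$ is $\tn{(\kappa_na_n)}\ge\delta^2\tn a$, by \eqref{e1} again. This gives the result with constant $2C^2/(\rho\delta^2)=2\sqrt2\,(C/\delta)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Write $\Lambda_j=\{\psi_n\mid n\in I_j\}$, and let $I$ be the disjoint union of the $I_j$. Let $N_j\subset M$ be the von Neumann algebra generated by $\{\lambda(g_n)\mid n\in I_j\}$. Lemma \ref{lext} gives $\phi_j:A\to N_j$ with $\|\phi_j\|_{dec}\le C_j$ and $\phi_j(\psi_n)=\lambda(g_n)$ for $n\in I_j$. Put $w=\sum\phi_j$. If $n,m\in I_j$ then $w_n(g_m)=\delta_{nm}$, because the elements of $N_i$ have no coefficient at $g_m$ when $i\ne j$. If $n$ and $m$ lie in different sets then $\tau(b_nb_m^*)=0$. So Theorem \ref{tkey} applies with $C=\sum C_j$. Lastly, the maximal norm dominates the norm appearing there.
\end{proof}

\begin{rem}\label{rab}
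Suppose that $\cl N$ is commutative and that we only consider scalar coefficients $a_n$. Then Theorem \ref{tkey} also holds when $I$ is finite, $\Gamma=\Z^I$ and $M=L_\infty(\T^I)$. Indeed, we may take $u_n\in\T$, and the $v_n$ commute, so the two homomorphisms exist. With $|t|=\sum|t_n|$ the function $\rho^{|t|}$ is the Fourier transform of a product of Poisson kernels. The rest of the proof is unchanged.
\end{rem}

\section{Two factors do not suffice}\label{s3}

We will use the standard form $(R,H_R,J,P)$ of a von Neumann algebra $R$; see \cite{H1}. Write $\omega_\zeta=\ip{\cdot\,\zeta}{\zeta}$. Every normal state on $R$ equals $\omega_\zeta$ for a unique $\zeta$ in the self-dual cone $P$, and
\begin{equation}\label{e5}
\|\zeta-\zeta'\|^2\le\|\omega_\zeta-\omega_{\zeta'}\|_{R_*}\qquad(\zeta,\zeta'\in P).
\end{equation}
The formula $\alpha(y)=yJyJ$ defines a unitary representation of the unitary group of $R$. It preserves $P$, and $\omega_{\alpha(y)\zeta}=\omega_\zeta(y^*\cdot y)$.

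The first step is Connes's hypertrace argument \cite{Co}, with $B(H)$ replaced by an arbitrary QWEP algebra.

\begin{lem}\label{lgap}
Let $\cl N$ be a {\rm II}$_1$ factor that is not QWEP. There are $\vp>0$ and a finite set $S$ of unitaries in $\cl N$, containing $1$, with the following property. For every QWEP von Neumann algebra $R$, every unital $*$-homomorphism $\sigma:\cl N\to R$ and every state $\omega$ on $R$,
$$\max_{s\in S}\|\omega(\sigma(s)^*\cdot\sigma(s))-\omega\|\ge\vp .$$
\end{lem}

\begin{proof}
Otherwise each pair $i=(S,\vp)$ has a counterexample $(R_i,\sigma_i,\omega_i)$. Let $R$ be the $\ell_\infty$-sum of the $R_i$, which is QWEP, and let $\sigma=(\sigma_i)$. Put $\omega((r_i))=\lim\omega_i(r_i)$, along an ultrafilter refining the natural order on the pairs. Then $\omega$ is invariant under conjugation by $\sigma(s)$ for every unitary $s\in\cl N$. Hence $\omega(\sigma(a)r)=\omega(r\sigma(a))$ for all $a\in\cl N$ and $r\in R$. In particular $\omega\circ\sigma=\tau$, the only tracial state of $\cl N$.

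Thus $L_2(\cl N)$ embeds isometrically in the GNS space of $\omega$. By compression we get a unital c.p. map $E:R\to B(L_2(\cl N))$ such that $E\sigma$ is the left action of $\cl N$ and
$$\ip{E(r)a}{b}=\omega(\sigma(b)^*r\sigma(a))=\omega(r\sigma(ab^*))\qquad(a,b\in\cl N).$$
This is unchanged when $a,b$ are multiplied on the right by the same unitary. So $E(r)$ commutes with the right action, and $E(r)\in\cl N$. Now $\sigma E$ is a unital c.p. projection from $R$ onto $\sigma(\cl N)\simeq\cl N$, which contradicts (Q2).
\end{proof}

To amplify the gap we pass to an averaging operator on $H_R$, which can be iterated. Operators of this kind underlie Haagerup's characterization of injectivity in \cite{H3}.

\begin{pro}\label{pamp}
With $\cl N$ and $S$ as above, there is $\theta<1$ such that for every unital QWEP algebra $B$, every $k\ge1$ and all unitaries $x_n\in B$ indexed by $n=(s_1,\dots,s_k)\in S^k$,
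$$\Big\|\sum_{n\in S^k}x_n\otimes s_1\cdots s_k\Big\|_{B\otimes_{\max}\cl N}\le(2\theta^k)^{1/2}\,|S|^k .$$
\end{pro}

\begin{proof}
Let $\pi$ and $\sigma$ be commuting unital representations of $B$ and $\cl N$ on $H$. The algebra $\pi(B)''$ is a quotient of $B^{**}$, so $R=\pi(B)'$ is QWEP by (Q2). It contains $\sigma(\cl N)$. On $H_R$ consider
$$T=|S|^{-1}\sum_{s\in S}\alpha(\sigma(s)).$$
Let $\zeta\in P$ be a unit vector. For unit vectors $\|\omega_\zeta-\omega_{\zeta'}\|\le2\|\zeta-\zeta'\|$, so Lemma \ref{lgap} gives $s\in S$ with $\|\alpha(\sigma(s))\zeta-\zeta\|\ge\vp/2$. By the parallelogram law $\|\alpha(\sigma(s))\zeta+\zeta\|\le2-\vp^2/16$. As $1\in S$, we get $\|T\zeta\|\le\theta$ with $\theta=1-\vp^2/(16|S|)$. Since $T(P)\subset P$, it follows that $\|T^k\zeta\|\le\theta^k$.

For a unit vector $\xi\in H$, let $\xi^\natural\in P$ represent the restriction of $\omega_\xi$ to $R$. If $\xi,\eta\in H$ are unit vectors, \eqref{e5} gives
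$$2-2\ip{\xi^\natural}{\eta^\natural}\le\|\omega_\xi-\omega_\eta\|_{B(H)_*}=2\big(1-|\ip\xi\eta|^2\big)^{1/2}\le2-|\ip\xi\eta|^2,$$
that is, $|\ip\xi\eta|^2\le2\ip{\xi^\natural}{\eta^\natural}$. If $x\in B$ and $y\in R$ are unitaries then $(\pi(x)y\xi)^\natural=\alpha(y)\xi^\natural$, because $\pi(x)$ commutes with $R$. Hence
$$|S|^{-k}\sum_{n\in S^k}|\ip{\pi(x_n)\sigma(s_1\cdots s_k)\xi}{\eta}|^2\le2\ip{T^k\xi^\natural}{\eta^\natural}\le2\theta^k .$$
We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Take $\cl N$ as in (Q3), and let $I$ be the disjoint union of the sets $S^k$, $k\ge1$. Let $B$ be the $\ell_\infty$-sum over $d\ge1$ of the algebras $L_\infty(U(d)^I;M_d)$, where $U(d)^I$ carries its Haar measure. We give the natural tracial state of the $d$-th summand the weight $2^{-d}$. The algebra $B$ is injective. Let $x_n\in B$ be the $n$-th coordinate function in every summand. These unitaries are orthonormal, and by \eqref{e1} they are completely Sidon with constant $1$.

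Let $\widetilde{\cl N}=L_\infty(\T^I)\vt\cl N$. For $n=(s_1,\dots,s_k)$ put $y_n=z_n\otimes s_1\cdots s_k$, where $z_n$ is the $n$-th coordinate on $\T^I$. These unitaries are also orthonormal. Since $C(\T^I)$ is nuclear, there is a natural $*$-homomorphism $C(\T^I;B\otimes_{\max}\cl N)\to B\otimes_{\max}\widetilde{\cl N}$. So Proposition \ref{pamp}, applied to $(z_nx_n)$ for each $z\in\T^I$, gives
\begin{equation}\label{e6}
\Big\|\sum_{n\in S^k}x_n\otimes y_n\Big\|_{B\otimes_{\max}\widetilde{\cl N}}\le(2\theta^k)^{1/2}|S|^k .
\end{equation}
Equip $\cl M=B\oplus\widetilde{\cl N}$ with the mean of the two traces, and put
$$\psi_n^+=x_n\oplus y_n,\qquad\psi_n^-=x_n\oplus(-y_n).$$
Together these form an orthonormal system of unitaries. Each of $(\psi_n^+)$ and $(\psi_n^-)$ is completely Sidon with constant $1$, since it projects onto $(x_n)$. On the other hand
$$\psi_n^+\otimes\psi_n^+-\psi_n^-\otimes\psi_n^-=2\,x_n\otimes y_n+2\,y_n\otimes x_n,$$
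and the two terms on the right lie in different direct summands of $\cl M\otimes_{\max}\cl M$. By \eqref{e6} the sum of these elements over $n\in S^k$ has norm at most $(2\theta^k)^{1/2}\cdot2|S|^k$, while its coefficients have $\ell_1$-norm $2|S|^k$. Let $k\to\infty$.
\end{proof}

\section{The commutative case}\label{s4}

A bounded sequence $(\psi_n)$ in $L_\infty$ of a probability space is \emph{Sidon} if $\sum|a_n|\le C\|\sum a_n\psi_n\|_\infty$ for some $C$ and all finitely supported scalar sequences. It is \emph{randomly Sidon} if instead
\begin{equation}\label{e7}
\sum|a_n|\le C\int_{\T^I}\Big\|\sum a_n\bar z_n\psi_n\Big\|_\infty dz .
\end{equation}
By a standard truncation, Gaussian variables or random signs give the same notion (see \cite[\S 2]{P2}). A finite union of Sidon sequences is randomly Sidon, since deleting terms decreases the integral.

\begin{proof}[Proof of Theorem \ref{tC}\,{\rm(i)}]
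After rescaling, the $\psi_n$ are orthogonal contractions in $A=L_\infty$ with $\|\psi_n\|_2\ge\delta>0$. We may assume that $I$ is finite. By \eqref{e7} and the Hahn--Banach theorem, some functional of norm at most $C$ on $L_1(\T^I;A)$ takes the value $1$ at each $\bar z_n\otimes\psi_n$. It corresponds to an operator $w:A\to L_\infty(\T^I)$ with $\|w\|\le C$ and $\int\bar z_nw(\psi_n)\,dz=1$. The range is commutative and injective, so $\|w\|_{dec}=\|w\|$. Now \eqref{e4} holds with $\pi$ the identity, and Remark \ref{rab} gives the $\otimes^3$-Sidon constant $3(C/\delta)^3$.
\end{proof}

Conversely, $\otimes^k$-Sidon systems are randomly Sidon \cite{BL}. So for uniformly bounded orthonormal systems the properties $\otimes^k$-Sidon, $k\ge3$, all coincide with randomly Sidon.

We turn to (ii). Let $G=\Z/N\Z$. On $\C^G$ we use the inner product $\ip xy=N^{-1}\sum_gx(g)\overline{y(g)}$ and its norm $\|\ \|_2$. Let $Q=\{x\in\C^G\mid\|x\|_\infty\le1\}$. The next lemma is the regularity lemma of Trevisan, Tulsiani and Vadhan \cite{TTV}, with the approximant added to the test functions.

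\begin{lem}\label{lreg}
Let $0<\eta<1$ and $\ell=\lceil4/\eta^2\rceil$. Every finite set $\cl F\subset Q$ is contained in a set $\cl F'\subset Q$, with $|\cl F'|\le|\cl F|+(4|\cl F|+5)^\ell$, such that for each $x\in Q$ some $h\in\cl F'$ satisfies
$$|\ip{x-h}{f}|\le\eta\qquad\text{for all }f\in\cl F\cup\{h\}.$$
\end{lem}

\begin{proof}
Let $\Pi$ be the nearest point projection onto the convex set $Q$. A \emph{move} replaces $h$ by $\Pi(h+\frac\eta2cf)$, where $c\in\{\pm1,\pm i\}$ and $f\in\cl F\cup\{h\}$. Let $\cl F'$ consist of $\cl F$ and of all points reached from $0$ in at most $\ell$ moves. If $h$ fails the desired inequality, then $\mathrm{Re}\,\ip{x-h}{cf}>\eta/2$ for some $c$ and $f$. Since $\Pi$ is $1$-Lipschitz and fixes $x$, the corresponding move decreases $\|x-h\|_2^2$ by more than $\eta^2/4$. As $\|x\|_2\le1$, starting from $h=0$ this can happen at most $\ell$ times.
\end{proof}

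We will apply this at $L$ successive scales, and rotate the resulting components of $x$ by slowly increasing angles. Slow rotations are the mechanism behind the logarithmic spiral examples of almost isometries of Hilbert space; compare \cite{KP,Ka}. Here the scales measure complexity rather than size, and this keeps the sup norm under control.

\begin{lem}\label{lspi}
Let $L\ge2$ be an integer. For all large $N$ there are a function $\vp:G\to\{\pm1\}$ and a set $\Omega\subset(1+\pi)Q\times(1+\pi)Q$, invariant under multiplication by $i$, such that:
\begin{itemize}
\item[\rm(a)] every $x\in Q$ is the first component of a point of $\Omega$, and also the second component of a point of $\Omega$;
\item[\rm(b)] $(\chi,\chi)\in\Omega$ and $(\vp\chi,-\vp\chi)\in\Omega$ for every character $\chi$ of $G$;
\item[\rm(c)] $|\ip x{x'}-\ip y{y'}|\le21/L$ for all $(x,y),(x',y')\in\Omega$.
\end{itemize}
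\end{lem}

\begin{proof}
Let $\eta=L^{-3}$. Let $\cl F_0$ consist of $0$ and the characters, and put $\cl F_t=\cl F_{t-1}'$ for $1\le t\le L$. Then $|\cl F_L|$ is bounded by a polynomial in $N$ that depends only on $L$. For random signs $\vp$, a character $\chi$ and $f\in Q$, Hoeffding's inequality bounds the probability that $|\ip{\vp\chi}f|>\eta$ by $4e^{-N\eta^2/4}$. So for large $N$ we can fix $\vp$ such that
\begin{equation}\label{e8}
|\ip{\vp\chi}{f}|\le\eta\qquad\text{for all characters }\chi\text{ and all }f\in\cl F_L .
\end{equation}

A \emph{chain} ending at $x\in Q$ is a sequence $h_0=0,h_1,\dots,h_L,h_{L+1}=x$ such that for $1\le t\le L$
\begin{equation}\label{e9}
h_t\in\cl F_t,\qquad|\ip{x-h_t}{f}|\le\eta\quad\text{for all }f\in\cl F_{t-1}\cup\{h_t\}.
\end{equation}
The inequality is trivially true for $t=L+1$ as well. By Lemma \ref{lreg} every $x\in Q$ has a chain. Put $d_t=h_{t+1}-h_t=(x-h_t)-(x-h_{t+1})$ for $0\le t\le L$. By \eqref{e9}, $|\ip{d_t}{h_t}|\le2\eta$. Summing the identities $\|h_{t+1}\|_2^2-\|h_t\|_2^2=\|d_t\|_2^2+2\,\mathrm{Re}\,\ip{d_t}{h_t}$, we find
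\begin{equation}\label{e10}
\sum_{t=0}^L\|d_t\|_2^2\le1+4L\eta\le2 .
\end{equation}
Let $(h_t')$ be any other chain, with differences $d_t'$. If $s\ge t+2$ then $h'_t,h'_{t+1}\in\cl F_{s-1}$. So \eqref{e9} and symmetry give
\begin{equation}\label{e11}
|\ip{d_s}{d_t'}|\le4\eta\qquad\text{whenever }|s-t|\ge2 .
\end{equation}

Let $\zeta=e^{i\pi/L}$. For a chain and $j\in\{-1,0,1\}$ define
$$S_j=\sum_{t=0}^L\zeta^{jt}d_t=\zeta^{jL}x+\sum_{t=1}^L\big(\zeta^{j(t-1)}-\zeta^{jt}\big)h_t .$$
The second expression shows that $S_0=x$ and $\|S_j\|_\infty\le1+\pi$. Let $\Omega$ consist of the points $c(S_j,S_{j+1})$, for all chains, all $j\in\{-1,0\}$ and all $c\in\{\pm1,\pm i\}$. Then (a) is clear.

For $x=\chi$ the choice $h_1=\dots=h_L=\chi$ is a chain, and it gives $S_1=\chi$. For $x=\vp\chi$ the choice $h_1=\dots=h_L=0$ is a chain by \eqref{e8}, and it gives $S_1=\zeta^Lx=-x$. This proves (b).

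Finally, for two chains,
$$\ip{S_j}{S'_{j'}}-\ip{S_{j+1}}{S'_{j'+1}}=\sum_{s,t}\zeta^{js-j't}(1-\zeta^{s-t})\ip{d_s}{d_t'} .$$
The terms with $s=t$ vanish. Those with $|s-t|=1$ contribute at most $4\pi/L$, by \eqref{e10} and Cauchy--Schwarz. The remaining $L(L-1)$ terms contribute at most $8L^2\eta=8/L$, by \eqref{e11}. Since $4\pi+8<21$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}\,{\rm(ii)}]
Fix $L\ge2$ and take $N\ge L^2$ as in Lemma \ref{lspi}. Using real and imaginary parts, identify $\C^G\times\C^G$ with $\R^{2N}\times\R^{2N}=\R^{4N}$, whose points we write $p=(p_n)$. Let $e_n=1$ on the first $2N$ indices and $e_n=-1$ on the others. By (c),
\begin{equation}\label{e12}
\Big|\sum e_np_np_n'\Big|\le21N/L
\end{equation}
for $p,p'\in\Omega$. Points of $\Omega$ have Euclidean norm at most $(1+\pi)\sqrt{2N}\le6N/L$. So \eqref{e12} also holds on the union of $\Omega$ and the Euclidean unit ball of $\R^{4N}$. We now construct a measure on this union for which the coordinates are orthogonal.

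Let $\mu_0$ be the mean of the Dirac masses at the points $c(\chi,\chi)$ and $c(\vp\chi,-\vp\chi)$, over all characters $\chi$ and all $c\in\{\pm1,\pm i\}$. By the orthogonality of the characters,
$$\int x(g)\overline{x(g')}\,d\mu_0=\int y(g)\overline{y(g')}\,d\mu_0=\delta_{gg'},\qquad\int x(g)\overline{y(g')}\,d\mu_0=\tfrac12\delta_{gg'}-\tfrac12\delta_{gg'}=0 .$$
The products without conjugation have mean zero, because of $c$. Hence the Gram matrix of the real coordinates $p_n$ in $L_2(\mu_0)$ is $\frac12\mathrm{Id}$.

For every sign vector $\sigma\in\{\pm1\}^{2N}$ we have $\sigma/\sqrt2\in Q$. By (a) there is a symmetric finitely supported probability $\mu_1$ on $\Omega$ under which each $\sigma/\sqrt2$ occurs, with positive probability, as first component and also as second component. Let $(q_i)$ be an orthonormal basis of $\R^{4N}$ that diagonalizes the Gram matrix of the coordinates in $L_2(\mu_1)$, with eigenvalues $\gamma_i\ge0$. Choose $0<\beta\le1/4$ such that $\beta\gamma_i\le1/(16N)$ for all $i$. The positive measure
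$$\frac12\mu_0+\beta\mu_1+\sum_{i=1}^{4N}\Big(\frac1{16N}-\beta\gamma_i\Big)\frac{\delta_{q_i}+\delta_{-q_i}}2$$
has mass at most $1$. Put the missing mass at the origin, and call the resulting probability $\mu^{(L)}$. It is symmetric, and its Gram matrix is $\kappa\,\mathrm{Id}$ with $\kappa=\frac14+\frac1{16N}\in[\frac14,\frac12]$.

The functions $\psi_n(p)=\kappa^{-1/2}p_n$ are therefore orthonormal, of mean zero, and bounded by $2(1+\pi)<9$. Each half of this system takes every sign pattern with positive probability, with values of modulus $(2\kappa)^{-1/2}\ge1$. By \eqref{e12},
\begin{equation}\label{e13}
\Big\|\sum e_n\psi_n\otimes\psi_n\Big\|_\infty\le\frac{84N}{L}=\frac{21}{L}\sum|e_n| .
\end{equation}

Now take the product of the measures $\mu^{(L)}$ over all $L\ge2$, and the union of the corresponding systems. By independence it is orthonormal. Let $\Lambda_1$ be the union of the first halves and $\Lambda_2$ that of the second halves. Every finite subfamily of $\Lambda_j$ takes every sign pattern with positive probability, with values of modulus at least $1$. Considering the real and imaginary parts of the coefficients, we see that $\Lambda_j$ is Sidon with constant $2$. By \eqref{e13}, $\Lambda_1\cup\Lambda_2$ is not $\otimes^2$-Sidon.
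\end{proof}

\section{The role of the embedding problem}\label{s5}

We will use Voiculescu's inequality in the operator valued form of \cite[\S 7]{Ju}. Let $P_1,\dots,P_D$ be tracial algebras with a common subalgebra $F$, and let $E_F$ be the trace preserving conditional expectation. If $y_j\in P_j$ and $E_Fy_j=0$, then in the reduced amalgamated free product
\begin{equation}\label{e14}
\Big\|\sum y_j\Big\|\le\max_j\|y_j\|+\Big\|\sum E_F(y_j^*y_j)\Big\|^{1/2}+\Big\|\sum E_F(y_jy_j^*)\Big\|^{1/2}.
\end{equation}

The next lemma produces a decomposable map that is small on one part of an orthogonal system and not on the other. The point is that the bounds do not depend on the size of the system.

\begin{lem}\label{lsep}
Let $(b_n)_{n\in I}$ be pairwise orthogonal contractions in a tracial algebra $\cl N$. Let $I=I_1\cup I_2$ be a partition and let $m\ge2$ be an integer. There are a tracial algebra $N$, a map $\phi:\cl N\to N$ with $\|\phi\|_{dec}\le1$, and contractions $Z_n\in N$ $(n\in I_2)$ such that
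$$\|\phi(b_n)\|\le2m^{-1/2}\quad(n\in I_1),$$
$$\|Z_n\|_1=m^{-3}\quad\text{and}\quad\tau(\phi(b_n)Z_n^*)=m^{-3}\|b_n\|_2^2\quad(n\in I_2).$$
\end{lem}

\begin{proof}
Let $v_n\in\cl N_1$ be given by Lemma \ref{ldil}. These unitaries are orthonormal, and $v_n\perp b_{n'}$ for $n\ne n'$. Let $P$ be the tracial free product of $\cl N_1$ with the algebra generated by a projection $p$ of trace $1/m$. Put $q=p-1/m$. Let $F\subset P$ be the von Neumann algebra generated by $1$ and $\{v_npv_n^*\mid n\in I_2\}$.

We claim that
\begin{equation}\label{e15}
E_F(bqb^*)=0\qquad\text{for }b=b_n,\ n\in I_1 .
\end{equation}
Since $q^2\in\mathrm{span}\{1,q\}$, the algebra $F$ is the weak closure of the span of $1$ and the products $f=(v_{n_1}qv_{n_1}^*)\cdots(v_{n_k}qv_{n_k}^*)$ with $n_i\in I_2$ and $n_i\ne n_{i+1}$. We have $\tau(bqb^*)=\tau(q)\tau(b^*b)=0$. Moreover
$$\tau(bqb^*f)=\tau\big(q\,(b^*v_{n_1})\,q\,(v_{n_1}^*v_{n_2})\cdots q\,(v_{n_k}^*b)\big)=0$$
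by freeness, since all the factors are centered. This proves \eqref{e15}. In particular $\|E_F(bpb^*)\|=m^{-1}\|E_F(bb^*)\|\le1/m$.

Let $D=m^2$. Let $\widetilde P$ be the free product of $D$ copies of $P$ amalgamated over $F$, with embeddings $\sigma_j:P\to\widetilde P$. Let $N=M_D\otimes\widetilde P$ with its normalized trace, and define
$$\phi(x)=D^{-1/2}\sum_{j=1}^De_{1j}\otimes\sigma_j(xp)\qquad(x\in\cl N_1).$$
This is the $*$-homomorphism $x\mapsto\sum e_{jj}\otimes\sigma_j(x)$ multiplied on each side by a contraction, so $\|\phi\|_{dec}\le1$. Also
\begin{equation}\label{e16}
\phi(x)\phi(x')^*=e_{11}\otimes D^{-1}\sum\nolimits_j\sigma_j(xpx'^*).
\end{equation}
Let $b=b_n$ with $n\in I_1$. The element $y=bpb^*-E_F(bpb^*)$ is a difference of positive contractions, so $\|y\|\le1$. By \eqref{e14}, $\|\sum\sigma_j(y)\|\le3\sqrt D$. Hence $\|\phi(b)\|^2\le1/m+3/\sqrt D=4/m$.

For $n\in I_2$ put $Z_n=\phi(v_n)$. Since $v_npv_n^*\in F$, \eqref{e16} shows that $Z_nZ_n^*=e_{11}\otimes v_npv_n^*$, a projection of trace $m^{-3}$. It also shows that $\tau(\phi(b_n)Z_n^*)=D^{-1}\tau(pv_n^*b_n)=m^{-3}\|b_n\|_2^2$.
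\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
We may assume that the $\psi_n$ are contractions. Let $I_1,I_2$ index the two families and let $C\ge1$ be a constant for both. Put $b_n=\pi(\psi_n)$ and $\delta=\inf\|b_n\|_2$. Apply Lemma \ref{lsep} with $m\ge16C^2/\delta^4$. Since the first family interpolates in $N$, there is $\phi':A\to N$ with
$$\phi'(\psi_n)=\phi(b_n)\quad(n\in I_1),\qquad\|\phi'\|_{dec}\le2Cm^{-1/2}\le\delta^2/2 .$$
The map $\Theta=\phi\pi-\phi'$ has dec-norm at most $3/2$ and vanishes on the first family. For $n\in I_2$ the number $\gamma_n=\tau(\Theta(\psi_n)Z_n^*)$ satisfies
$$|\gamma_n|\ge m^{-3}\delta^2-\|\phi'(\psi_n)\|\,\|Z_n\|_1\ge\gamma,\qquad\text{where }\gamma=\delta^2/(2m^3).$$

Let $R$ be a tracial algebra and let $(x_n)_{n\in I}$ be contractions in $R$. Since the second family interpolates in $N^{op}\vt R$, there is $\phi'':A\to N^{op}\vt R$ with $\|\phi''\|_{dec}\le C$ and
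$$\phi''(\psi_n)=(\gamma/\gamma_n)\,Z_n^*\otimes x_n\qquad(n\in I_2).$$
The algebras $N$ and $N^{op}\vt R$ have commuting actions on $L_2(N)\otimes L_2(R)$. Compressing to $1\otimes L_2(R)$ gives a unital c.p. map
$$\Delta:N\otimes_{\max}(N^{op}\vt R)\to R,\qquad\Delta(a\otimes(a'\otimes x))=\tau(aa')x .$$
By \eqref{e2} the map $\gamma^{-1}\Delta\circ(\Theta\otimes\phi''):A\otimes_{\max}A\to R$ has dec-norm at most $3Cm^3/\delta^2$. It takes $\psi_n\otimes\psi_n$ to $x_n$ for $n\in I_2$, and to $0$ for $n\in I_1$. Exchange the two families and add the two maps. Thus $(\psi_n\otimes\psi_n)$ is tracially Sidon with constant $6Cm^3/\delta^2$. The last assertion follows from \eqref{e1} with $R=M_k$.
\end{proof}

\begin{rem}
If every tracial algebra were QWEP, then by Lemma \ref{lext} completely Sidon sets would be tracially Sidon. So, by Theorem \ref{tD}, any example as in Theorem \ref{tB} yields a tracial algebra that is not QWEP, and hence a negative answer to Connes's problem.
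\end{rem}

\begin{rem}
The proof does not use the trace of $R$. So Theorem \ref{tD} remains true if interpolation in \emph{all} von Neumann algebras is both assumed and concluded. This is the natural Sidon property for the maximally bounded maps studied in \cite{PR}.
\end{rem}

When $N$ can be chosen embeddable, completely Sidon sets are enough. This happens for systems of characters, and more generally as follows.

\begin{cor}\label{cam}
Let $(\psi_n)$ be the union of two completely Sidon families in $A$. Assume that a $*$-homomorphism $\pi:A\to\lambda(G)''$ takes the $\psi_n$ to distinct group elements $\lambda(t_n)$, where $G$ is a countable amenable group. Then $(\psi_n)$ is completely $\otimes^2_{\max}$-Sidon.
\end{cor}

\begin{proof}
After rescaling, the $\psi_n$ are contractions and $b_n=\delta\lambda(t_n)$. In the proof of Lemma \ref{lsep} take $\cl N_1=\lambda(G)''$ and $v_n=\lambda(t_n)$. Take for $P$ the crossed product $L_\infty(\{0,1\}^G)\rtimes G$ of the Bernoulli shift in which $1$ has probability $1/m$, and for $p$ the coordinate at the unit. The projections $v_npv_n^*$ are distinct coordinates, so \eqref{e15} holds by independence, and the rest of that proof applies. Now $P$ is hyperfinite and $F$ is commutative. By \cite{BDJ}, free products of embeddable algebras amalgamated over a hyperfinite subalgebra are embeddable. Hence $N$ and $N^{op}\otimes M_k$ are QWEP. By Lemma \ref{lext}, the proof of Theorem \ref{tD} goes through with $R=M_k$.
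\end{proof}

\begin{rem}
One factor is not enough in Theorem \ref{tD} or Corollary \ref{cam}. Take $\psi_n^\pm=U_n\oplus e^{\pm int}$, $n\ge1$, in $C^*(\F_\infty)\oplus L_\infty(\T)$. With the Rudin--Shapiro signs $\vp_n$ we have $\|\sum_1^K\vp_n(\psi_n^+-\psi_n^-)\|=O(\sqrt K)$. We do not know whether Corollary \ref{cam} extends to all orthonormal systems in embeddable algebras.
\end{rem}

\end{document}
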